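\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Pt}{\mathcal{P}_t}
\newcommand{\En}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\osc}{osc}

\title[Necessary and sufficient conditions for optimal milestoning]
{Necessary and Sufficient Conditions for Optimal Milestoning\\
(with Error Estimates and an Application to Inertial Dynamics)}
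\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milestoning approximates a Markov process by memoryless jumps between
a few sets, the milestones. Lin, Lu and Vanden-Eijnden proved that,
for uniformly elliptic diffusions, it gives exact mean first passage
times (MFPTs) when the milestones are regular level sets of the
backward committor. We extend this theorem to ergodic strong Markov
processes with continuous paths and to arbitrary arrangements of
milestones, and we prove a converse: the milestones are isocommittor
sets if and only if the mean time spent in every region during every
passage is predicted exactly. For reversible dynamics, exactness of
the MFPTs alone forces the milestones to be isocommittor sets; without
reversibility it does not. For general milestones we obtain an exact
formula for the error, and bounds in terms of the oscillation of the
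committor. For inertial Langevin dynamics, we show that optimal
milestones exist between generic compact sets in phase space, but
never between two sets defined by the positions alone.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many questions in molecular and climate simulation concern events that
are very rare on the time scale of the integrator, such as the folding
of a protein or a switch between circulation regimes. A direct
simulation sees few such events, if any. It is therefore natural to
assemble their statistics from many short pieces of trajectory, and
one then needs to know what is lost when the pieces are put together.

Milestoning, introduced by Faradjian and Elber~\cite{FE04}, is one
such procedure. A few sets, the milestones, are placed in the state
space. One records the probability of going from each milestone to
each of the others, and the mean duration of such a step. The mean
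first passage time (MFPT) between distant milestones is then computed
as if the steps were memoryless. In general they are not, because the
point at which a trajectory arrives on a milestone carries information
about where it came from.

There are several ways to deal with this memory. It is weak when the
milestones are metastable~\cite{SNLSV11}. It is absent when they are
single states, as in one dimension~\cite{BS19} or in the recent theory
for jump processes~\cite{SHG26}. It can be kept, by storing the
arrival points, as in exact milestoning~\cite{BRE15,ABRE16}. Finally,
Vanden-Eijnden, Venturoli, Ciccotti and Elber~\cite{VVCE08} argued,
for systems with or without inertia, that it has no effect on MFPTs
when the milestones are isocommittor surfaces. This is \emph{optimal
milestoning}. Lin, Lu and Vanden-Eijnden~\cite[Theorems~4.2
and~5.2]{LLV} made the argument rigorous for uniformly elliptic
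diffusions and regular level sets of the backward committor. To our
knowledge theirs is still the strongest theorem of this kind, and it
leaves three questions open. The converse is announced
in~\cite[Sec.~2.2]{LLV}, but only sufficiency is proved. An extension
to inertial Langevin dynamics is conjectured in~\cite[Remark~2.1]{LLV}.
Error estimates for approximate isocommittor surfaces are asked for
in~\cite[Sec.~7]{LLV}.

We address all three questions. Our main result is that
\emph{milestones are isocommittor sets if and only if milestoning
predicts exactly the mean time spent in every region of the state
space during every passage.} The proof uses stationarity and the
Markov property in place of Green's formula, so it needs neither
ellipticity nor smooth or nested milestones. We also show that the
converse as announced in~\cite{LLV} is true for reversible dynamics
and false in general.

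Several ingredients are borrowed. The expression of MFPTs through the
backward committor comes from transition path theory
\cite{EVE06,LN15}; see~\cite{LRR22} for passage times of Langevin
dynamics. The signed measures used in Sec.~\ref{sec:ifd} are versions
of the equilibrium measures of potential theory~\cite{C73}. Our
variational identity in the reversible case is a form of the shorting
law for electrical networks~\cite{DS84}. It is close to the Galerkin
view of milestoning in~\cite{SNLSV11} and to the rate identities for
effective dynamics in~\cite{ZHS16,ZS24}. Earlier error analyses treat
other errors: numerical errors in exact milestoning~\cite{ABRE16}, and
the bias of Markov state models at a fixed lag time~\cite{AWZ26}. The
latter work also represents an error as an accumulated one-step
residual, as we do in Lemma~\ref{lem:residual}.

The paper is arranged as follows. Sec.~\ref{sec:setup} contains the
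set-up and the main results. In Sec.~\ref{sec:error} we compute the
error made with arbitrary milestones. In Sec.~\ref{sec:ifd} we prove
the characterization of optimal milestones and establish their
existence. Sec.~\ref{sec:mfpt} examines what follows from exactness of
the MFPTs alone, and Sec.~\ref{sec:langevin} treats inertial dynamics.
We conclude in Sec.~\ref{sec:conclusion}. The more technical proofs
are in the appendices.

\section{Set-up and main results}
\label{sec:setup}

\subsection{Set-up}

Let $X=\{X(t)\}_{t\in\RR}$ be a stationary ergodic process with
continuous paths in a Polish space $E$, and let $\rho$ be the law of
$X(0)$. We assume that $X$ and its time reversal $X^\dag(t)=X(-t)$ are
time-homogeneous strong Markov processes. Their laws when started at
$x$ are $\PP^x$ and $\PP^x_\dag$, and $\Pt$ is the semigroup of $X$.
We write $m(f)=\int f\,\dd m$, and $H_C$ for the first time $t\ge0$ at
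which the process under consideration is in a closed set $C$. Examples
are the positive recurrent, uniformly elliptic diffusions on $\RR^d$
with smooth coefficients and generator
\begin{equation}\label{eq:gen}
\Lg f=\nabla\cdot(a\nabla f)+b\cdot\nabla f ,
\end{equation}
which are the subject of~\cite{LLV}, and the inertial Langevin
dynamics of Sec.~\ref{sec:langevin}.

\begin{definition}[Milestones and index process]\label{def:mil}
Let $M_i$, $i\in I=\{0,\dots,N\}$, $N\ge1$, be disjoint closed subsets
of $E$, each of which is hit almost surely by $X$ and by $X^\dag$ from
every starting point. Let $Z(t)$ be the last point of $\cup_iM_i$
visited at or before time $t$, and let $\varXi(t)$ be the index of the
set containing it. We call $\{M_i\}$ a \emph{set of milestones} if the
mean number of jumps of $\varXi$ per unit time is finite. The
milestones are \emph{nested} if, whenever $k<m<l$, every continuous
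path joining $M_k$ and $M_l$ meets $M_m$.
\end{definition}

Denote the jump times of $\varXi$ by
$\cdots<\tau_0\le0<\tau_1<\cdots$, and put $\xi_n=\varXi(\tau_n)$ and
$Y_n=X(\tau_n)$. Let $\sigma_n\in[\tau_{n-1},\tau_n)$ be the time of
the last visit to $M_{\xi_{n-1}}$ before $\tau_n$.

Averages over jumps are described by the finite (Palm) measure
\[
\QQ[F]=\EE\sum_{n:\,0<\tau_n\le1}F(\theta_{\tau_n}X),
\]
where $\theta_t$ is the time shift. We use the following standard
facts~\cite[Chap.~1]{BB03}. Under $\QQ$ we have $\tau_0=0$, and $\QQ$
is invariant under $\theta_{\tau_1}$. Almost surely,
$T^{-1}\sum_{0<\tau_n\le T}F(\theta_{\tau_n}X)\to\QQ[F]$. For
nonnegative or integrable functionals,
\begin{equation}\label{eq:palm}
\EE[F]=\QQ\Bigl[\int_0^{\tau_1}F(\theta_tX)\,\dd t\Bigr],\qquad
\EE\sum_nG(\tau_n,\theta_{\tau_n}X)=\int_\RR\QQ[G(s,X)]\,\dd s .
\end{equation}
Since the $\tau_n$ with $n\ge1$ are stopping times, under $\QQ$ the
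conditional law of the future given the past is $\PP^{Y_0}$.

The rates and probabilities of the jumps are
\[
c_{k,l}=\QQ(\xi_0=k,\xi_1=l),\qquad
c_k=\sum_lc_{k,l}=\sum_lc_{l,k},\qquad p_{k,l}=c_{k,l}/c_k .
\]
The matrix $(p_{k,l})$ is irreducible, because every milestone is
visited infinitely often. For nested milestones, $c_{k,l}=0$ unless
$|k-l|=1$, and $c_{k,k+1}=c_{k+1,k}$. We put $w_k=\PP(\varXi(0)=k)$
and let $\eta_k$ be the law of $Z(0)$ given $\varXi(0)=k$. The arrival
and departure points of the jumps from $M_k$ to $M_l$ are described by
the measures
\[
m_{k,l}=\QQ(\xi_0=k,\xi_1=l,Y_1\in\cdot\,),\qquad
\lambda_{k,l}=\QQ(\xi_0=k,\xi_1=l,X(\sigma_1)\in\cdot\,),
\]
both of mass $c_{k,l}$. The first hitting distribution on $M_l$ is
$\mu_l=c_l^{-1}\sum_km_{k,l}$.

\begin{definition}[Invariant family of distributions]
The milestones carry an \emph{invariant family of distributions} if
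$m_{k,l}=c_{k,l}\,\mu_l$ for all $k,l\in I$.
\end{definition}

In words, the arrival point on a milestone is independent of the
previous milestone. This is Definition~4.1 of~\cite{LLV}, applied to
the stationary first hitting distributions.

\begin{definition}[Backward committors]
For $i\ne j$ let $q_{i,j}(x)=\PP^x_\dag(H_{M_i}<H_{M_j})$, and let
$\phi_k(x)$ be the $\PP^x_\dag$-probability that $M_k$ is the first
milestone hit. A function is \emph{constant on the milestones} if, for
each $k$, it is $\eta_k$-almost everywhere equal to a constant.
\end{definition}

\subsection{Main results}

Fix $i\neq j$. Let $\chi(t)=1$ if, of the two sets $M_i$ and $M_j$,
the one visited last at or before time $t$ is $M_i$, and let
$\chi(t)=0$ otherwise. This process takes a constant value $\chi_n$ on
$[\tau_n,\tau_{n+1})$, which is a function of $(\xi_m)_{m\le n}$. We
have
\[
\EE[\chi(0)\mid X(0)]=q_{i,j}(X(0)),\qquad
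\PP(\varXi(0)=k\mid X(0))=\phi_k(X(0)).
\]
A \emph{passage} from $M_i$ to $M_j$ is a maximal time interval on
which $\chi=1$. Passages occur at the rate
$\nu_{i,j}=\QQ(\chi_0=1,\chi_1=0)=\nu_{j,i}>0$. For bounded measurable
$g$, the long-run average of $\int g(X(t))\,\dd t$ per passage, and
per sojourn of $\varXi$ in $k$, are by the ergodic theorem
\begin{equation}\label{eq:true}
T_{i,j}[g]=\frac{\rho(q_{i,j}\,g)}{\nu_{i,j}},\qquad
t_k[g]=\frac{\rho(\phi_k\,g)}{c_k}.
\end{equation}
The milestoning prediction $\hT_{i,j}[g]$ of $T_{i,j}[g]$ is defined
by the linear system
\begin{equation}\label{eq:mil}
\hT_{k,j}[g]=t_k[g]+\sum_{l}p_{k,l}\,\hT_{l,j}[g]\quad(k\ne j),
\qquad \hT_{j,j}[g]=0 .
\end{equation}
We omit $[g]$ when $g\equiv1$. Then $T_{i,j}$ is the MFPT and
\eqref{eq:mil} is the system studied in~\cite{LLV}. Note that
$T_{i,j}+T_{j,i}=1/\nu_{i,j}$.

\begin{theorem}\label{thm:main}
For any set of milestones, the following are equivalent.
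\begin{itemize}
\item[(i)] The milestones carry an invariant family of distributions.
\item[(ii)] For all $i\ne j$, the committor $q_{i,j}$ is constant on
the milestones.
\item[(iii)] For all $i\neq j$, $\hT_{i,j}[g]=T_{i,j}[g]$ for every
bounded measurable $g$.
\end{itemize}
For nested milestones it is enough to require \textup{(ii)} or
\textup{(iii)} for the single pair $(i,j)=(0,N)$. The values $z_k$ of
$q_{0,N}$ on the milestones then satisfy $1=z_0>\cdots>z_N=0$ and
\begin{equation}\label{eq:rates}
c_{k,k+1}\,(z_k-z_{k+1})=\nu_{0,N},\qquad 0\le k<N .
\end{equation}
\end{theorem}

We call the milestones \emph{optimal} if (i)--(iii) hold. From
\eqref{eq:rates} we recover the transition probabilities
$p_{k,k+1}=(z_{k-1}-z_k)/(z_{k-1}-z_{k+1})$ of~\cite{LLV}. Our other
results are the following.
\begin{itemize}
\item For arbitrary milestones, the error $T_{i,j}-\hT_{i,j}$ is given
by an exact formula and is controlled by the oscillation of $q_{i,j}$
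on the milestones (Theorem~\ref{thm:error},
Corollary~\ref{cor:nested}).
\item Level sets of a continuous backward committor are optimal, with
no regularity assumption on these sets (Theorem~\ref{thm:exist}).
\item For reversible dynamics it is enough to take $g\equiv1$ in
(iii), and there is an error bound that does not involve $N$
(Theorem~\ref{thm:rev}). For general elliptic diffusions, $g\equiv1$
is not enough (Proposition~\ref{prop:counter}).
\item For inertial Langevin dynamics, the existence of optimal
milestones depends on the choice of the two end sets
(Theorem~\ref{thm:langevin}).
\end{itemize}

\section{Warm-up: the error of milestoning}
\label{sec:error}

We start with arbitrary milestones. The error is the mean, over one
passage, of the sum of the residuals in \eqref{eq:mil}.

\begin{lemma}\label{lem:residual}
Fix $i\ne j$ and a bounded measurable $g$. Put $U_k=\hT_{k,j}[g]$ and
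\[
\Delta=\int_0^{\tau_1}g(X(t))\,\dd t+U_{\xi_1}-U_{\xi_0}.
\]
Then $\QQ[\Delta;\xi_0=k]=0$ for $k\ne j$, and
\begin{equation}\label{eq:residual}
\nu_{i,j}\bigl(T_{i,j}[g]-\hT_{i,j}[g]\bigr)
=\sum_{k\ne i,j}\QQ[\chi_0\Delta;\xi_0=k].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:palm}, the first claim is \eqref{eq:mil} multiplied by
$c_k$. Also by \eqref{eq:palm},
\[
\QQ\Bigl[\chi_0\int_0^{\tau_1}g(X(t))\,\dd t\Bigr]
=\rho(q_{i,j}g)=\nu_{i,j}T_{i,j}[g].
\]
Shift invariance gives
$\QQ[\chi_0(U_{\xi_1}-U_{\xi_0})]=\QQ[(\chi_0-\chi_1)U_{\xi_1}]$. The
factor $\chi_0-\chi_1$ equals $1$ at the end of a passage, where
$U_{\xi_1}=U_j=0$. It equals $-1$ at the beginning of a passage, where
$\xi_1=i$, and it vanishes otherwise. So this term equals
$-\nu_{i,j}U_i$, and the left side of \eqref{eq:residual} is
$\QQ[\chi_0\Delta]$. The indices $i$ and $j$ do not contribute, since
$\chi_0=1$ on $\{\xi_0=i\}$ and $\chi_0=0$ on $\{\xi_0=j\}$.
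\end{proof}

We now use the Markov property of the reversed process. Write
$\osc_kq=\sup_{M_k}q-\inf_{M_k}q$.

\begin{theorem}\label{thm:error}
Fix $i\ne j$, and let $q=q_{i,j}$ and $U_k=\hT_{k,j}$. For $k\neq j$,
the signed measure
\[
s_k=w_k\eta_k+\sum_l(U_l-U_k)\lambda_{k,l}
\]
on $M_k$ has total mass zero, and
\begin{equation}\label{eq:exact}
\frac{T_{i,j}-\hT_{i,j}}{T_{i,j}+T_{j,i}}=\sum_{k\ne i,j}s_k(q).
\end{equation}
In particular,
\begin{equation}\label{eq:bound}
\frac{|T_{i,j}-\hT_{i,j}|}{T_{i,j}+T_{j,i}}
\le\sum_{k\ne i,j}(\osc_kq)\sum_lc_{k,l}\,(U_k-U_l)^+ .
\end{equation}
\end{theorem}

\begin{proof}
The mass of $s_k$ is $\QQ[\Delta;\xi_0=k]=0$, where $g\equiv1$. We
evaluate the terms of \eqref{eq:residual}. By \eqref{eq:palm} and the
strong Markov property of $X^\dag$ at its first hit of $\cup_lM_l$,
\[
\QQ[\chi_0\tau_1;\xi_0=k]=\EE[\chi(0);\varXi(0)=k]=w_k\eta_k(q).
\]
Next, the times $-\sigma_n$ are the jump times of the index process of
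$X^\dag$, so those that are positive are stopping times for $X^\dag$.
At time $-\sigma_n$ the indices $\xi_{n-1}$ and $\xi_n$ are known, and
$\chi_{n-1}$ indicates whether $X^\dag$ goes on to hit $M_i$ before
$M_j$. The $\sigma_n$ and the $\tau_n$ interlace, so long-run averages
over jumps can be taken along either sequence. Hence
\begin{align*}
\QQ[\chi_0;\xi_0=k,\xi_1=l]
&=\EE\sum_{-1\le\sigma_n<0}\chi_{n-1}\one_{\{\xi_{n-1}=k,\xi_n=l\}}\\
&=\EE\sum_{-1\le\sigma_n<0}q(X(\sigma_n))\one_{\{\xi_{n-1}=k,\xi_n=l\}}
=\lambda_{k,l}(q).
\end{align*}
Thus $\QQ[\chi_0\Delta;\xi_0=k]=s_k(q)$, which proves
\eqref{eq:exact}. Finally, $s_k$ is the difference of two positive
measures on $M_k$, each of mass $\sum_lc_{k,l}(U_k-U_l)^+$. This gives
\eqref{eq:bound}.
\end{proof}

The weights in \eqref{eq:bound} are outputs of the milestoning
calculation itself. For nested milestones they can be eliminated.

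\begin{corollary}\label{cor:nested}
Let the milestones be nested, $i\ne j$ and $q=q_{i,j}$. With sums over
the indices $k$ strictly between $i$ and $j$,
\begin{align}
\Bigl|\frac{\hT_{i,j}}{T_{i,j}}-1\Bigr|
&\le\sum_k\frac{\osc_kq}{\inf_{M_k}q},\label{eq:rel}\\
\Bigl|\frac{\hT_{i,j}+\hT_{j,i}}{T_{i,j}+T_{j,i}}-1\Bigr|
&\le\sum_k\osc_kq .\label{eq:commute}
\end{align}
The right side of \eqref{eq:rel} is read as $+\infty$ if one of the
infima vanishes.
\end{corollary}

\begin{proof}
We may assume $i<j$. For $k<i$ and for $k>j$, $q$ is identically $1$
or $0$ on $M_k$, so $s_k(q)=0$. Let $W_k=w_0+\dots+w_k$ and
$\bar\lambda_{k,l}=\lambda_{k,l}/c_{k,l}$. Summing the equations
$w_m+\sum_lc_{m,l}(U_l-U_m)=0$ over $m\le k$ gives
$c_{k,k+1}(U_k-U_{k+1})=W_k$ for $k<j$. Therefore, for $i<k<j$,
\[
s_k=w_k\eta_k+W_{k-1}\bar\lambda_{k,k-1}-W_k\bar\lambda_{k,k+1},
\qquad |s_k(q)|\le W_k\osc_kq .
\]
A path starting on $M_l$ with $l\le k$ meets $M_k$ before $M_j$, so
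$q\ge\inf_{M_k}q$ on $M_l$ by the strong Markov property. Consequently
\[
\nu_{i,j}T_{i,j}=\rho(q)=\sum_lw_l\eta_l(q)\ge W_k\inf_{M_k}q,
\]
and \eqref{eq:rel} follows from \eqref{eq:exact}.

For the pair $(j,i)$ the committor is $1-q$, and the corresponding
measures are
\[
s_k'=w_k\eta_k-(1-W_{k-1})\bar\lambda_{k,k-1}
+(1-W_k)\bar\lambda_{k,k+1}.
\]
Since $s_k'(1-q)=-s_k'(q)$, adding \eqref{eq:exact} for the two pairs
yields
\begin{equation}\label{eq:commute2}
1-\frac{\hT_{i,j}+\hT_{j,i}}{T_{i,j}+T_{j,i}}
=\sum_{i<k<j}\bigl(\bar\lambda_{k,k-1}(q)-\bar\lambda_{k,k+1}(q)\bigr),
\end{equation}
which implies \eqref{eq:commute}.
\end{proof}

\begin{remark}
Suppose that the milestones are nested, and that $M_1,\dots,M_{N-1}$
are level sets of a function $f$ with
$|\log f-\log q_{0,N}|\le\varepsilon$ on these sets. By
\eqref{eq:rel}, the relative error on $T_{0,N}$ is at most
$(N-1)(e^{2\varepsilon}-1)$, however large $T_{0,N}$ is. The bound
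\eqref{eq:commute} is sharp for every $N$. Indeed, take a
one-dimensional diffusion, with disjoint closed intervals as
milestones. Then $q$ is monotone and the $\bar\lambda_{k,k\pm1}$ are
point masses at the two ends of $M_k$, so \eqref{eq:commute2} gives
equality.
\end{remark}

\section{Invariant families of distributions}
\label{sec:ifd}

The proof of Theorem~\ref{thm:main} rests on two lemmas. For
$z\in\RR^I$ write $\phi_z=\sum_kz_k\phi_k$. The first lemma turns
condition (ii) into a linear relation between committors. Its proof is
deferred to Appendix~\ref{app:span}.

\begin{lemma}\label{lem:span}
We have $q_{i,j}=\phi_z$ $\rho$-almost everywhere if and only if
$q_{i,j}=z_k$ $\eta_k$-almost everywhere for every $k$.
\end{lemma}

Suppose that $\rho$ has full support and that $q_{i,j}$ and the
$\phi_k$ are continuous, as for elliptic diffusions with smooth
milestones. Then the identity $q_{i,j}=\phi_z$ extends to all of $E$,
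so (ii) says that $q_{i,j}$ is constant on each $M_k$ in the ordinary
sense.

The second lemma recovers the arrival distributions from the
committors. Let $\ee_k$ be the standard basis of $\RR^I$ and define
\[
(\Lambda z)_l=\sum_k(z_l-z_k)\,c_{k,l}.
\]
The entries of $\Lambda z$ sum to zero. By irreducibility and the
maximum principle, the kernel of $\Lambda$ consists of the constant
vectors. Hence its range is the space of all vectors with zero sum.

\begin{lemma}\label{lem:flux}
For each $f$ in the linear span of the $\phi_k$ and the $q_{i,j}$,
there is a unique finite signed measure $\DD f$ such that
\begin{equation}\label{eq:flux}
\lim_{t\downarrow0}\frac1t\,\rho\bigl(f\,(g-\Pt g)\bigr)=(\DD f)(g)
\qquad\text{for all }g\in C_b(E).
\end{equation}
The measure $\DD q_{i,j}$ is concentrated on $M_i\cup M_j$, and gives
these sets the masses $\nu_{i,j}$ and $-\nu_{i,j}$. The measure
$\DD\phi_z$ is concentrated on the milestones, and
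\begin{equation}\label{eq:Dphi}
\DD\phi_z\big|_{M_l}=\sum_k(z_l-z_k)\,m_{k,l},\qquad
\DD\phi_z(M_l)=(\Lambda z)_l .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness holds because $C_b(E)$ determines finite signed measures.
By linearity it suffices to treat $f=q_{i,j}$ and $f=\phi_z$. Let
$J(t)=\chi(t)$ in the first case and $J(t)=z_{\varXi(t)}$ in the
second, and put $J_n=J(\tau_n)$. Stationarity gives
$\rho(fg)=\EE[J(t)g(X(t))]$, and the Markov property gives
$\rho(f\Pt g)=\EE[J(0)g(X(t))]$. By \eqref{eq:palm}, the difference is
\[
\EE\sum_{0<\tau_n\le t}(J_n-J_{n-1})\,g(X(t))
=\int_0^t\QQ\bigl[(J_0-J_{-1})\,g(X(t-s))\bigr]\,\dd s .
\]
Divide by $t$ and let $t\downarrow0$. By continuity of the paths and
bounded convergence, \eqref{eq:flux} holds with
$(\DD f)(g)=\QQ[(J_0-J_{-1})g(Y_0)]$. The remaining claims are read
off from this formula.
\end{proof}

By \eqref{eq:flux}, $\DD f$ depends only on the class of $f$ modulo
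$\rho$-null sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i) implies (iii).} Under (i), if the process starts from
$\mu_k$, then the law of its next arrival point is
$\sum_lp_{k,l}\mu_l$. By induction on $n$,
\[
\QQ(\xi_0=k_0,\dots,\xi_n=k_n,\,Y_n\in\cdot\,)
=c_{k_0}\,p_{k_0,k_1}\cdots p_{k_{n-1},k_n}\,\mu_{k_n}.
\]
By shift invariance, $Y_0$ is therefore independent of
$(\xi_m)_{m<0}$ given $\xi_0$. Now $\chi_0$ is a function of
$(\xi_m)_{m\le0}$, while $\Delta$ depends only on the future, whose
law given the past is $\PP^{Y_0}$. So $\chi_0$ and $\Delta$ are
independent given $\xi_0$. Since $\QQ[\Delta;\xi_0=k]=0$ for $k\ne j$,
every term in \eqref{eq:residual} vanishes.

\emph{(iii) implies (ii), pair by pair.} The solution $\hT_{i,j}[g]$
of \eqref{eq:mil} is a linear combination of the $t_k[g]$ with
coefficients independent of $g$. By \eqref{eq:true} and (iii), there
is a $z$ such that $\rho(q_{i,j}g)=\rho(\phi_zg)$ for all bounded $g$.
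Now apply Lemma~\ref{lem:span}.

\emph{(ii) implies (i).} By Lemma~\ref{lem:span},
$q_{i,j}=\phi_{z^{i,j}}$ almost everywhere for some vector $z^{i,j}$.
Lemma~\ref{lem:flux} then shows that
\begin{equation}\label{eq:key}
\Lambda z^{i,j}=\nu_{i,j}(\ee_i-\ee_j),\qquad
\DD\phi_{z^{i,j}}\big|_{M_l}=0\quad\text{for }l\ne i,j .
\end{equation}
Fix $l$, and let $z$ be any vector with $(\Lambda z)_l=0$. Then
$\Lambda z$ is a linear combination of the $\ee_i-\ee_j$ with
$i,j\ne l$. So $z$ is a constant vector plus a linear combination of
the corresponding $z^{i,j}$, and $\DD\phi_z$ vanishes on $M_l$. For
$k\neq l$, the vector $z=c_{k,l}\ee_l+c_l\ee_k$ satisfies
$(\Lambda z)_l=0$. For this vector \eqref{eq:Dphi} gives
$c_{k,l}c_l\mu_l-c_lm_{k,l}=0$, which is (i).

\emph{Nested milestones.} Assume (ii) for the pair $(0,N)$ only, so
that \eqref{eq:key} holds for $z=z^{0,N}$. Clearly $z_0=1$ and
$z_N=0$. The first relation in \eqref{eq:key} is \eqref{eq:rates},
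which shows that $z$ is strictly decreasing. The second reads
\[
(z_{l-1}-z_l)\,m_{l-1,l}=(z_l-z_{l+1})\,m_{l+1,l},\qquad 0<l<N .
\]
So the arrival distributions on $M_l$ from its two neighbors coincide.
As $M_0$ and $M_N$ have only one neighbor each, (i) holds.
\end{proof}

We turn to existence. The next two results are proved in
Appendix~\ref{app:exist}.

\begin{theorem}\label{thm:exist}
Let $\{A,B\}$ be a set of milestones whose backward committor
$q^-(x)=\PP^x_\dag(H_A<H_B)$ is continuous on $E$. For any levels
$1>z_1>\cdots>z_{N-1}>0$, the sets
\[
M_0=A,\qquad M_k=\{q^-=z_k\}\quad(0<k<N),\qquad M_N=B
\]
form a nested set of optimal milestones. So does every subfamily with
at least two members.
\end{theorem}

For the diffusions \eqref{eq:gen}, this gives the exactness result
of~\cite{LLV} without its assumptions that the levels are regular,
that certain surface integrals are finite, and that the two-milestone
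hitting chains are uniquely ergodic. At regular levels we also recover
the density found there, now for degenerate noise as well.

\begin{proposition}\label{prop:density}
In Theorem~\ref{thm:exist}, let $X$ be an elliptic diffusion
\eqref{eq:gen} or the Langevin process \eqref{eq:langevin}, with
generator written in the form \eqref{eq:gen}, and let $\rho(x)$ be its
invariant density. Then $q^-$ is smooth outside $A\cup B$. If $z_k$ is
a regular value of $q^-$, then $\mu_k$ has the density
\[
\frac{\rho(x)}{\nu_{0,N}}\,
\frac{\nabla q^-(x)\cdot a(x)\nabla q^-(x)}{|\nabla q^-(x)|}
\]
with respect to the surface measure on $M_k$.
\end{proposition}

\section{Exactness of the mean first passage times alone}
\label{sec:mfpt}

Condition (iii) involves all observables $g$. We now ask whether
$g\equiv1$ is enough.

\subsection{Reversible dynamics}

Suppose that $\PP^x_\dag=\PP^x$ for all $x$. Then
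\begin{align*}
\En_t(f,g)&=\frac1t\rho\bigl(f(g-\Pt g)\bigr)\\
&=\frac1{2t}\EE\bigl[\bigl(f(X(t))-f(X(0))\bigr)
\bigl(g(X(t))-g(X(0))\bigr)\bigr]
\end{align*}
is a nonnegative symmetric form. By the spectral theorem,
$\En_t(f,f)$ increases as $t\downarrow0$ to a limit
$\En(f)\in[0,\infty]$. This is the Dirichlet form, given for
\eqref{eq:gen} by $\int\nabla f\cdot a\nabla f\,\dd\rho$ on its
domain. Let $\hat\nu_{i,j}=1/(\hT_{i,j}+\hT_{j,i})$ be the rate
predicted by milestoning. Call $f\in C_b(E)$ \emph{admissible} for
$(i,j)$ if it takes a single value on each milestone, with $f=1$ on
$M_i$ and $f=0$ on $M_j$.

\begin{theorem}\label{thm:rev}
Let $X$ be reversible, and assume that the $\phi_k$ and the $q_{i,j}$
are continuous.
\begin{itemize}
\item[(a)] For all $i\ne j$,
\[
\hat\nu_{i,j}-\nu_{i,j}=\min\{\En(f-q_{i,j}):f\text{ admissible}\}\ge0 .
\]
\item[(b)] All MFPTs are exact if and only if the milestones are
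optimal. For nested milestones, this is also equivalent to the single
equation $\hat\nu_{0,N}=\nu_{0,N}$.
\item[(c)] Let $f$ be admissible, and suppose that
$\delta^2=\En(f-q_{i,j})/\nu_{i,j}$ and $h=\EE[H_{M_i\cup M_j}]$ are
finite. Then
\[
\Bigl|\frac{\hT_{i,j}}{T_{i,j}}-1\Bigr|
\le\delta^2+\delta\Bigl(\frac{h}{\rho(q_{i,j})\,T_{i,j}}\Bigr)^{1/2}.
\]
\end{itemize}
\end{theorem}

If the intermediate milestones are level sets of an approximate
committor $f\in C_b(E)$ with the correct values on $M_i$ and $M_j$,
then $f$ is admissible, and the bound in (c) does not depend on the
number of levels. When $M_i$ and $M_j$ are the two dominant metastable
states, $h$ is much smaller than $T_{i,j}$, so the term linear in
$\delta$ has a small coefficient.

For (c) we need a standard inequality for Dirichlet
forms~\cite[Sec.~1.5]{FOT11}. A proof in our setting is given in
Appendix~\ref{app:torsion}.

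\begin{lemma}\label{lem:torsion}
Let $X$ be reversible, let $C$ be closed with $\EE[H_C]<\infty$, and
let $v\in C_b(E)$ vanish on $C$, with $\En(v)<\infty$. Then
$\rho(|v|)^2\le\EE[H_C]\,\En(v)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Write $q,\nu,\hat\nu$ without indices. Let $y$ solve
$\Lambda y=\ee_i-\ee_j$ with $y_j=0$. With $U_k=\hT_{k,j}$, multiply
the equations $c_kU_k-\sum_lc_{k,l}U_l=w_k$, $k\neq j$, by $y_k$ and
sum. This gives
\[
\rho(\phi_y)=\sum_ky_kw_k=\sum_lU_l(\Lambda y)_l=\hT_{i,j}.
\]
For the pair $(j,i)$ the corresponding vector has entries $y_i-y_k$,
so $\hT_{j,i}=y_i-\rho(\phi_y)$. Hence $y_i=1/\hat\nu$, the function
$F=\hat\nu\phi_y$ is admissible, and $\hT_{i,j}=\rho(F)/\hat\nu$.

By Lemma~\ref{lem:flux}, as $t\downarrow0$ we have, for every
admissible $f$,
\[
\En_t(q,q)\to\nu,\qquad\En_t(q,f)\to\nu,\qquad\En_t(F,f)\to\hat\nu .
\]
By symmetry of $\En_t$, it follows that $\En(F-q)=\hat\nu-\nu$ and
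$\En_t(F-q,f-F)\to0$. Therefore
$\En(f-q)=\En(f-F)+\hat\nu-\nu$, which proves (a).

If $\hat\nu=\nu$, then $\En_t(F-q,F-q)=0$ for all $t$. By ergodicity,
$F-q$ is almost everywhere constant, so $q=\phi_z$ almost everywhere
for some $z$. By Lemma~\ref{lem:span}, $q$ is constant on the
milestones. Together with Theorem~\ref{thm:main}, this proves (b).

Finally, put $\delta_*^2=(\hat\nu-\nu)/\nu\le\delta^2$. Then
\[
\frac{\hT_{i,j}}{T_{i,j}}=\frac{\rho(F)}{\rho(q)}\,\frac1{1+\delta_*^2},
\qquad|\rho(F)-\rho(q)|\le\delta_*\sqrt{h\nu},
\]
the inequality being Lemma~\ref{lem:torsion} for $v=F-q$. Since
$\rho(q)=\nu T_{i,j}$, (c) follows.
\end{proof}

\subsection{Non-reversible dynamics}

Part (b) fails without reversibility, even for elliptic diffusions.

\begin{proposition}\label{prop:counter}
Let $X=(X_1,X_2)$ be the stationary solution of
\[
\dd X_1=-X_1\,\dd t+\sqrt2\,\dd W_1,\qquad
\dd X_2=(X_1-X_2)\,\dd t+\sqrt2\,\dd W_2,
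\]
and let $M_k=\{x_1=k-1\}$ for $k=0,1,2$. Then $\hT_{i,j}=T_{i,j}$ for
all $i\ne j$, but $q_{0,2}$ is not constant on $M_1$, and there is no
invariant family of distributions.
\end{proposition}

\begin{proof}
The numbers $T_{i,j}$ and $\hT_{i,j}$ depend only on the index
process, which is that of the Markov process $X_1$ with milestones
$\{-1\},\{0\},\{1\}$. Single points satisfy (i) trivially, so these
numbers agree.

Suppose that $q_{0,2}$ were constant on the milestones. Then
$q_{0,2}=\phi_0+z_1\phi_1$ almost everywhere. With $\chi$ defined by
the pair $(0,2)$, this means that
\begin{equation}\label{eq:test}
\EE\bigl[(\chi(0)-z_1)\,g(X(0));\,\varXi(0)=1\bigr]=0
\qquad\text{for all }g\in L^1(\rho).
\end{equation}
Taking $g=1$ and using the symmetry $x\mapsto-x$ gives $z_1=\frac12$.

Now take $g(x)=x_2$. The process $G(s)=X_1(-s)$ is again an
Ornstein--Uhlenbeck process, and $X_2(0)$ is the sum of
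$\int_0^\infty e^{-s}G(s)\,\dd s$ and a centered variable independent
of $G$. Let $S$ be the hitting time of $0$ by $G$, and $H$ its hitting
time of $\{-1,1\}$. Then $\{\varXi(0)=1\}=\{S<H\}$ and
$\chi(0)-\frac12=-\frac12G(H)$. We apply the strong Markov property at
$S$. Since $\EE^0[G(H)]=0$, the part of the integral before $S$ does
not contribute, and the left side of \eqref{eq:test} equals
\[
-\tfrac12\,\EE[e^{-S};S<H]\int_0^\infty e^{-s}\,\EE^0[G(H)G(s)]\,\dd s .
\]
The function $\psi(x)=\EE^x[G(H)]$ is odd and increasing on $(-1,1)$.
Hence, for $s>0$,
\[
\EE^0[G(H)G(s)]=\EE^0[\psi(G(s))G(s);s<H]+\EE^0[e^{-(s-H)};H\le s]>0 .
\]
This contradicts \eqref{eq:test}. So (ii) fails, and by
Theorem~\ref{thm:main} so does (i).
\end{proof}

\section{Inertial Langevin dynamics}
\label{sec:langevin}

Let $X=(R,P)$ solve
\begin{equation}\label{eq:langevin}
\dd R=P\,\dd t,\qquad
\dd P=-\nabla V(R)\,\dd t-\gamma P\,\dd t+\sqrt{2\gamma\beta^{-1}}\,\dd W
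\end{equation}
in $\RR^d\times\RR^d$, with $\gamma,\beta>0$. We assume that $V$ is
smooth, that $V\to\infty$ at infinity, and that
$(1+|\nabla V|)e^{-\beta V}$ is integrable. We use the following known
facts; see~\cite{RB06} and~\cite[Sec.~2]{LRR22}. The process does not
explode. Its invariant density is proportional to
$e^{-\beta(V(r)+|p|^2/2)}$, and the ergodic theorem holds from every
initial point, so every nonempty open set is hit. It has smooth
transition densities, and is therefore strong Feller. Its time
reversal is obtained by conjugating with $(r,p)\mapsto(r,-p)$.

By a \emph{smooth body} we mean the closure of a nonempty bounded open
set with $C^2$ boundary. A boundary point of a smooth body in phase
space is \emph{characteristic} if the normal at that point has zero
momentum component.

\begin{theorem}\label{thm:langevin}
\textup{(a)} Let $A,B\subset\RR^{2d}$ be disjoint smooth bodies, and
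assume that the set $K$ of their characteristic points has Hausdorff
dimension at most $d-1$. Then $K$ is almost surely never visited from
outside $K$, and on the state space $E=\RR^{2d}\setminus K$ the
hypotheses of Theorem~\ref{thm:exist} hold. Thus any finite family of
level sets of $q^-$, with levels in $(0,1)$, forms with $A$ and $B$ a
set of optimal milestones, and all MFPTs between them are exact.

\textup{(b)} Let $A_0,B_0\subset\RR^d$ be disjoint smooth bodies. No
nested set of milestones in $\RR^{2d}$ with $M_0=A_0\times\RR^d$,
$M_N=B_0\times\RR^d$ and $N\ge2$ is optimal.
\end{theorem}

The proof is in Appendix~\ref{app:langevin}. Characteristic points
solve $d+1$ equations in $2d$ unknowns, so the assumption in (a) holds
whenever these equations are nondegenerate. It holds for balls, and
for connected components of sublevel sets of the energy at regular
values. In Proposition~\ref{prop:density} we now have
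$\nabla q^-\cdot a\nabla q^-=\gamma\beta^{-1}|\nabla_pq^-|^2$.

Part (a) confirms the extension conjectured in~\cite{LLV}, for end
sets that are compact in phase space. Part (b) shows that some
restriction on the end sets is needed, even if the intermediate
milestones are allowed to depend on the momenta. The reason is that a
particle about to enter $A_0$ at high speed has most likely come
straight from $B_0$, so $q^-$ takes values close to $0$ right next to
$M_0$. In that situation the error on the MFPT is given by
\eqref{eq:exact}; part (b) does not claim that it is large.

\section{Concluding remarks}
\label{sec:conclusion}

We have shown that three properties of a set of milestones coincide:
carrying an invariant family of distributions, being isocommittor
sets, and giving exact mean occupation times along passages. Under
reversibility they also coincide with exactness of the MFPTs. When
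they fail, the error is controlled by the variation of the backward
committor on the milestones.

Two limitations remain. Our results take $p_{k,l}$ and $t_k$ to be the
exact stationary averages, so errors in sampling them must be added
separately. Also, our bounds involve the true committor. Formula
\eqref{eq:exact} needs only its averages against the measures $\eta_k$
and $\lambda_{k,l}$, and it would be useful to find efficient
estimators for these averages.

\appendix

\section{Proof of Lemma~\ref{lem:span}}
\label{app:span}

Let $\mathcal G_t=\sigma(X^\dag(s):s\le t)$, and let $S$ be the first
time $t\ge0$ at which $X^\dag$ is on a milestone, so that
$X^\dag(S)=Z(0)$. Put $v=q_{i,j}-\phi_z$ and $\zeta=v(X^\dag(S))$.
Since $\phi_z=z_k$ on $M_k$, the second condition of the lemma says
that $\zeta=0$ almost surely. By the strong Markov property,
$v(x)=\EE^x_\dag[\zeta]$ for every $x$. So $\zeta=0$ almost surely
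implies $v=0$ almost everywhere.

Conversely, let $v=0$ almost everywhere. By stationarity,
$v(X^\dag(t))=0$ almost surely for each fixed $t$. The Markov property
then gives $\EE[\zeta;\Gamma]=0$ for $\Gamma\in\mathcal G_0$, and
\[
\EE[\zeta;\Gamma\cap\{t<S\}]=\EE[v(X^\dag(t));\Gamma\cap\{t<S\}]=0
\qquad\text{for }t\ge0,\ \Gamma\in\mathcal G_t .
\]
These events form a $\pi$-system that contains the whole space and
generates $\mathcal G_{S-}$. Hence $\EE[\zeta\mid\mathcal G_{S-}]=0$.
Since $X^\dag$ is continuous and adapted, $X^\dag(S)$ is
$\mathcal G_{S-}$-measurable. Therefore $\zeta=0$ almost surely. \qed

\section{Proofs of Theorem~\ref{thm:exist} and
Proposition~\ref{prop:density}}
\label{app:exist}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Put $z_0=1$ and $z_N=0$. The sets $M_k$ are closed and disjoint. By
the intermediate value theorem they are nested, and each is hit by any
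path that visits both $A$ and $B$.

Let $i<k<j$ and $x\in M_k$. Starting from $x$, we have
$H_{M_i\cup M_j}\le H_{A\cup B}$, so the strong Markov property of
$X^\dag$ gives $z_k=z_iq_{i,j}(x)+z_j(1-q_{i,j}(x))$. Thus
\begin{equation}\label{eq:ruin}
q_{i,j}=\frac{z_k-z_j}{z_i-z_j}\quad\text{on }M_k .
\end{equation}
Moreover $q_{i,j}=1$ on $M_k$ for $k\le i$, and $q_{i,j}=0$ on $M_k$
for $k\ge j$. So (ii) holds for the family and for all its
subfamilies.

It remains to check that the jump rate is finite. The jumps of the
index processes of $X$ and $X^\dag$ interlace, so we may work with
$X^\dag$. By \eqref{eq:ruin} with $(i,j)=(k-1,k+1)$, the successive
indices visited by $X^\dag$ form an irreducible finite Markov chain,
whose transition matrix does not depend on the starting point. Put
$S_0=0$, and let $S_{m+1}$ be the first time by which $X^\dag$ has
visited both $A$ and $B$ since $S_m$. Given the past at $S_m$, the
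mean number of jumps in $(S_m,S_{m+1}]$ is bounded by a constant $C$.
Each such interval contains a jump of the index process of $X^\dag$
for $\{A,B\}$, which has a finite rate $c$. So the mean number of
indices $m$ with $S_m\le1$ is at most $1+c$, and the mean number of
jumps in $(0,1]$ is at most $C(1+c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Write $q=q^-$. For $g\in C_c^\infty$, Dynkin's formula and
\eqref{eq:flux} give $(\DD f)(g)=-\rho(f\Lg g)$. Since $\DD q$
vanishes outside $A\cup B$, we have $\Lg^*(\rho q)=0$ there in the
sense of distributions. By elliptic regularity, or by H\"ormander's
theorem~\cite{H67} in the Langevin case, $q$ is smooth there. In terms
of the divergence-free current $J=\rho b-a\nabla\rho$,
\[
\rho\Lg g=\nabla\cdot(\rho a\nabla g)+J\cdot\nabla g,\qquad
\nabla\cdot(\rho a\nabla q)=J\cdot\nabla q .
\]

From a point where $q\ge z_k$, the first milestone hit has index at
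most $k$. From a point where $q\le z_k$, it has index at least $k$. As
$q=\phi_z$, it follows that $(q-z_k)^+=\phi_{z'}$ with
$z'_l=(z_l-z_k)^+$. By \eqref{eq:Dphi}, (i) and \eqref{eq:rates}, the
restriction of $\DD\phi_{z'}$ to $M_k$ is $-\nu_{0,N}\mu_k$. If the
support of $g$ meets no other milestone, we obtain
\begin{align*}
\nu_{0,N}\,\mu_k(g)&=\int_{\{q>z_k\}}(q-z_k)\,\rho\Lg g\,\dd x
=-\int_{\{q>z_k\}}(\rho\nabla q\cdot a\nabla g+gJ\cdot\nabla q)\,\dd x\\
&=-\int_{\{q>z_k\}}\nabla\cdot(g\rho a\nabla q)\,\dd x
=\int_{M_k}g\rho\,\frac{\nabla q\cdot a\nabla q}{|\nabla q|}\,\dd\sigma .
\qedhere
\end{align*}
\end{proof}

\section{Proof of Lemma~\ref{lem:torsion}}
\label{app:torsion}

Fix $\varepsilon,L>0$ and an integer $n\ge1$, and put $t=L/n$. Let
$O=\{|v|>\varepsilon\}$ and $f=(|v|-\varepsilon)^+$. Let $S$ be the
first time in $\{0,t,2t,\dots\}$ at which $X\notin O$, and let
$u(x)=\EE^x[S\wedge L]$. Both $f$ and $u$ vanish outside $O$. For
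$x\in O$, the Markov property gives
\[
u(x)-\Pt u(x)=\EE^x[S\wedge L-(S-t)\wedge L]=t\,\PP^x(S\le L).
\]
Hence $\En_t(f,u)=\EE[f(X(0));S\le L]$ and
$\En_t(u,u)\le\EE[S\wedge L]$. Also
$\En_t(f,f)\le\En_t(v,v)\le\En(v)$, since $f$ is a $1$-Lipschitz
function of $v$. By the Cauchy--Schwarz inequality,
\[
\EE[f(X(0));S\le L]^2\le\En(v)\,\EE[S\wedge L].
\]
By continuity, $|v(X(s))|<\varepsilon$ for $s$ near $H_C$, so
$\limsup_{n\to\infty}S\le H_C$. Fatou's lemma gives
$\EE[f(X(0));H_C<L]^2\le\En(v)\,\EE[H_C]$. Now let $L\to\infty$ and
$\varepsilon\to0$. \qed

\section{Proof of Theorem~\ref{thm:langevin}}
\label{app:langevin}

\begin{proof}[Proof of part \textup{(a)}]
\emph{Step 1: $K$ is not visited.} The set $K$ is compact. For
$x_0=(r_0,p_0)\in K$ and $0<\varepsilon\le1$, consider the box
\[
\{|r-r_0|\le2\varepsilon,\ |p-p_0|\le2\sqrt\varepsilon\},
\]
whose $\rho$-measure is at most $C\varepsilon^{3d/2}$. The
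coefficients of \eqref{eq:langevin} are locally bounded. So there is a
$c\in(0,1)$, independent of $x_0$ and $\varepsilon$, such that the
process started within distance $\varepsilon$ of $x_0$ stays in the
box for a time $c\varepsilon$ with probability at least $\frac12$. Let
$\pi$ be the probability that the stationary process comes within
distance $\varepsilon$ of $x_0$ during $[0,1]$. Estimating the mean
time spent in the box during $[0,2]$ gives
$\frac12c\varepsilon\pi\le2C\varepsilon^{3d/2}$, that is,
$\pi\le C'\varepsilon^{3d/2-1}$.

Since $3d/2-1>d-1$, the set $K$ has zero $(3d/2-1)$-dimensional
Hausdorff measure. Covering it by small balls shows that the
stationary process never visits $K$. Thus $X$ and $X^\dag$ avoid $K$
from Lebesgue-almost every starting point. Because they have
transition densities, they avoid it at all positive times from every
starting point. We may therefore take $E=\RR^{2d}\setminus K$.

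\emph{Step 2: $\{A,B\}$ is a set of milestones.} Both sets have
nonempty interior, so they are hit by $X$ and $X^\dag$. By compactness
there is a $t_0>0$ with $\PP^x(H_B>t_0)\ge\frac12$ for all $x\in A$.
By the strong Markov property, the number of passages in a bounded
time interval has finite mean.

\emph{Step 3: $q^-$ is continuous on $E$.} We follow the classical
argument for strong Feller processes. Let $\Pt^\dag$ be the semigroup
of $X^\dag$. The function $\Pt^\dag q^-$ is continuous, and
\[
|q^-(x)-\Pt^\dag q^-(x)|\le\PP^x_\dag(H_{A\cup B}\le t).
\]
As $t\downarrow0$, the right side tends to $0$ locally uniformly
outside $A\cup B$. So $q^-$ is continuous there.

Let $x_0\in\partial A\setminus K$. Near $x_0$ we have
$A=\{\psi\le0\}$, with $\psi\in C^2$ and $\nabla_p\psi(x_0)\ne0$.
Under $\PP^{x_0}_\dag$ and for small $t$, It\^o's formula writes
$\psi(X^\dag(t))$ as the sum of a term $O(t)$ and a continuous local
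martingale whose quadratic variation is comparable to $t$. By the law
of the iterated logarithm, $X^\dag$ enters $A$ at arbitrarily small
positive times. For $0<s<t$,
\[
1-q^-(x)\le\PP^x_\dag(H_B\le t)
+\PP^x_\dag\bigl(X^\dag\text{ avoids }A\text{ during }[s,t]\bigr).
\]
For small $t$, the first term is small uniformly for $x$ near $x_0$.
The second is continuous in $x$ by the strong Feller property, and at
$x=x_0$ it tends to $0$ as $s\downarrow0$. Hence $q^-(x)\to1$ as
$x\to x_0$. The same argument applies on $\partial B\setminus K$, and
$q^-$ is constant in the interiors of $A$ and $B$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Suppose that the milestones are optimal. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:span}, $q=q_{0,N}$ equals $\phi_z$ almost everywhere,
with $z_0=1>z_1>0$. Every $x_0\in M_0$ is the center of an open ball
that meets no other milestone. By nestedness, the first milestone hit
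from a point of this ball is $M_0$ or $M_1$. So $q\ge z_1$ almost
everywhere near $x_0$. We will find an $x_0$ at which this fails.

Let $r_A\in A_0$ and $r_B\in B_0$ realize the distance $L$ between the
two sets, and put $\omega=(r_B-r_A)/L$. The open ball $O$ with center
$r_B$ and radius $L$ does not meet $A_0$. As $\omega$ is the inner
normal of $B_0$ at $r_B$, we can choose $\ell>0$ and
$\varepsilon\in(0,1)$ such that $\ell+\varepsilon(1+L+\ell)<L$, and
such that $B_0$ contains the closed ball of radius
$\varepsilon(1+L+\ell)$ about $r_B+\ell\omega$.

For $s>0$ put $t_*=(L+\ell)/s$, and start \eqref{eq:langevin} at a
point $(r,p)$ of the open set
\[
\Omega_s=\{r\in O,\ |r-r_A|<\varepsilon,\ |p-s\omega|<\varepsilon s/2\}.
\]
Let $t_1$ be the first time at which $|P-s\omega|=\varepsilon s$. For
$t\le t_1\wedge t_*$ and $u=st$, we have
$|R(t)-r-u\omega|\le\varepsilon u$, and so
\[
|R(t)-r_B|\le|r+u\omega-r_B|+\varepsilon u<L .
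\]
The last inequality holds because the middle expression is convex in
$u$, and is less than $L$ at $u=0$ and at $u=L+\ell$. Thus $R$ stays
in $O$ up to time $t_1\wedge t_*$. If $t_1>t_*$, then also
$R(t_*)\in B_0$, so $B_0$ is hit before $A_0$.

Up to time $t_1\wedge t_*$,
\[
|P(t)-p|\le\bigl(\sup_O|\nabla V|+2\gamma s\bigr)t_*
+\sqrt{2\gamma\beta^{-1}}\,\sup_{t'\le t_*}|W(t')| .
\]
The first term is bounded as $s\to\infty$, and the second tends to $0$
in probability. On the other hand, $t_1\le t_*$ requires
$|P(t_1)-p|>\varepsilon s/2$. So $\PP^{(r,p)}(t_1\le t_*)\to0$
uniformly on $\Omega_s$. By momentum reversal, for large $s$ we have
$q(r,-p)<z_1$ for all $(r,p)\in\Omega_s$. Hence $q<z_1$ on an open set
whose closure contains $x_0=(r_A,-s\omega)\in M_0$, a contradiction.
\end{proof}

\end{document}
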